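\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SLc}{\mathrm{SL^c}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SH}{\mathcal{SH}}
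\newcommand{\Sm}{\mathcal{S}m}
\newcommand{\DA}{\mathrm{D}_{\A^1}}
\newcommand{\DAb}{\mathrm{D}(\mathcal{A}b)}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\HAZ}{\mathrm{H}_{\A^1}\Z}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fib}{\operatorname{fib}}

\begin{document}

\title[Thom isomorphisms and Adams operations]{Thom isomorphisms in the stable $\A^1$-derived category and Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We give a short proof of Ananyevskiy's theorem that the stable $\A^1$-derived category has no normalized Thom isomorphisms, even for symplectic bundles. The classical Hurewicz theorem implies that the motive of a Thom space in this category determines its $K_0[\frac12]$ together with the Adams operation $\psi^4$. A computation modulo $3$ then shows that the bundle $\OO(1)\oplus\OO(-1)$ over $\PP^2$ has no Thom isomorphism of any kind. The argument is the same in all characteristics and uses no homotopy groups of motivic spheres.
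\end{abstract}

\maketitle

\section{Introduction}

Categories of motives over a scheme $S$ usually come with an adjunction
\[
\gamma^*\colon \SH(S)\leftrightarrows \cT\colon \gamma_*
\]
in which $\gamma^*$ is monoidal. A smooth $S$-scheme $X$ and the Thom space of a rank $n$ vector bundle $E$ over $X$ then have motives in $\cT$, and one may ask for a Thom isomorphism
\[
\M(\Th(E))\cong \Sigma^n_\T\M(X).
\]
In Voevodsky's category such isomorphisms exist for all bundles, and in the category of MW-motives they exist when $\det E$ is a square. Ananyevskiy proved that in the stable $\A^1$-derived category $\DA(S)$ even a symplectic form on $E$ is not enough \cite[Theorem~5.5]{An21}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Corollary~\ref{cor:main}] \label{thm:intro_main}
	Let $G$ be one of $\GL$, $\Sp$, $\SL$, $\SLc$. Vector $G$-bundles have neither normalized Thom isomorphisms in $\DA(S)$ nor normalized Thom classes in the cohomology theory represented by $\HAZ$.
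\end{theorem}

\noindent The proof in \cite{An21}, the only earlier one known to us, shows that Thom classes would force the motivic Hopf map $\nu$ to vanish in $\A^1$-homology, and then that it does not vanish. The second step rests on the computation of $\underline{\pi}_1$ of the motivic sphere spectrum by R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO19}, on Morel's computation of $\underline{\pi}_0$ \cite{Mo12} and on the relation $\eta\nu=0$ of \cite{DI13}. Characteristic $2$ is treated separately by means of \'etale realization. We use none of this, and we obtain a stronger statement in which neither normalization nor naturality appears.

\begin{theorem}[Theorem~\ref{thm:no_iso}]
	For the bundle $E=\OO(1)\oplus\OO(-1)$ over $\PP^2_S$, the objects $\M(\Th(E))$ and $\Sigma^2_\T\M(\PP^2_S)$ of $\DA(S)$ are not isomorphic.
\end{theorem}

\noindent After base change to a field the proof has two steps. First, passing from $\SH(k)$ to $\DA(k)$ replaces the homotopy groups of a spectrum of maps out of a Thom space by its homology groups. The algebraic $K$-theory spectrum of a Thom space is connective, so by the Hurewicz theorem $K_0$ and its stable operations are unaffected. Second, the operation $\psi^4$ is the identity on $K_0/3$ of $\Sigma^2_\T\PP^2_+$, but not on $K_0/3$ of $\Th(E)$. From $K$-theory we need only its representability, the projective bundle theorem and the stable Adams operation constructed by Riou \cite{Ri10}.

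The second step is the classical method of Bott \cite{Bo62} and Adams \cite{Ad65} for telling Thom spaces apart. In the motivic setting Thom spaces and Adams operations are related in \cite{AERY23}, with the opposite goal of producing stable equivalences. The first step is close to the identification of $\HAZ$ with the constant Eilenberg--MacLane spectrum in \cite[Lemma~4.2]{An21}, and is probably familiar to experts. What we add is the observation that the obstruction of Bott and Adams, which in topology is lost on passing to chain complexes, survives in $\DA(k)$.

Section~\ref{section:prelim} contains the definitions. For completeness it also proves the other main result of \cite{An21}, the formal equivalence between Thom classes and Thom isomorphisms; there we follow the original argument. The two steps above occupy Sections~\ref{section:hurewicz} and~\ref{section:adams}. Our conventions are listed below.

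\medskip
\begin{tabular}{l|l}
	$S$ & a nonempty quasi-compact separated scheme \\
	$k$ & an arbitrary field \\
	$\Sm_S$ & smooth $S$-schemes of finite presentation\\
	$\SH(S)$, $\SSp$ & the stable motivic homotopy category \cite{MV99,Vo98} and its unit\\
	$\Th(E)$ & $E/(E-X)$, for a vector bundle $E$ over $X$\\
	$\T$ & $\A^1/\Gm$\\
	$\PP(E)$ & the projective bundle of lines in $E$
\end{tabular}

\section{Preliminaries on Thom classes and Thom isomorphisms} \label{section:prelim}

The notions in this section are those of \cite[Sections~2 and~3]{An21}.

\begin{definition}
	Let $\cT$ be a tensor triangulated category and let $\gamma^*\colon\SH(S)\to\cT$ be a monoidal triangulated functor with a right adjoint $\gamma_*$. These data are called a \textit{triangulated motivic category over $S$}. For a pointed motivic space $Y$, for $X\in\Sm_S$ and for $N\in\cT$ write
	\[
	\M(Y)=\gamma^*\Sigma^\infty_\T Y,\qquad \M(X)=\M(X_+),\qquad \Sigma^n_\T N=N\otimes\M(\T^{\wedge n}),
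	\]
	and set $\Ht_\cT\Z=\gamma_*\gamma^*\SSp$. Since $\Sigma^\infty_\T\T$ is invertible, adjunction gives a natural identification
	\begin{equation} \label{eq:cohomology}
	(\Ht_\cT\Z)^{2n,n}(Y)=\Hom_\cT(\M(Y),\M(\T^{\wedge n})).
	\end{equation}
\end{definition}

\begin{example}
	The category $\DA(S)$ is the $\Gm$-stabilization of the $\A^1$-localized derived category of Nisnevich sheaves of abelian groups on $\Sm_S$ \cite[Chapter~5]{CD19}. In this case we write $\Ch_{\A^1}$, $\EM_{\A^1}$ and $\HAZ$ for $\gamma^*$, $\gamma_*$ and $\Ht_\cT\Z$. A morphism $S'\to S$ induces a functor $\DA(S)\to\DA(S')$ that takes $\M(\Th(E))$ to $\M(\Th(E\times_SS'))$.
\end{example}

\begin{definition}
	A \textit{vector $G$-bundle} $\cE$ over $X\in\Sm_S$ is a vector bundle $E$ with no extra structure ($G=\GL$), with a symplectic form ($G=\Sp$), with a trivialization of $\det E$ ($G=\SL$), or with a line bundle $L$ and an isomorphism $\det E\cong L^{\otimes2}$ ($G=\SLc$). Set $\Th(\cE)=\Th(E)$. Zariski locally $\cE$ is isomorphic to the \textit{trivialized} $G$-bundle, that is, to $\OO_X^{\oplus n}$ with its standard structure. By a \textit{bundle map} $\cE'\to\cE$ we mean a morphism $f\colon X'\to X$ of the bases together with an isomorphism of $G$-bundles $\cE'\cong f^*\cE$.
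\end{definition}

\begin{definition}
	Let $\cE$ range over the vector $G$-bundles, with $n$ the rank and $X$ the base of $\cE$.
	\begin{enumerate}
		\item \textit{Normalized Thom isomorphisms} in $\cT$ are isomorphisms
		\[
		\tau_\cE\colon\M(\Th(\cE))\to\Sigma^n_\T\M(X),
		\]
		natural for bundle maps, such that for trivialized $\cE$ the isomorphism $\tau_\cE$ comes from the equality $\Th(\cE)=X_+\wedge\T^{\wedge n}$.
		\item \textit{Normalized Thom classes} for $\Ht_\cT\Z$ are elements $t_\cE\in(\Ht_\cT\Z)^{2n,n}(\Th(\cE))$, natural for bundle maps, such that $t_\cE=\Sigma^n_\T1$ for trivialized $\cE$.
	\end{enumerate}
	Under \eqref{eq:cohomology} the class $\Sigma^n_\T1$ is the motive of the projection $X_+\wedge\T^{\wedge n}\to\T^{\wedge n}$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.9]{An21}}] \label{thm:equiv}
	Let $\cT$ be a triangulated motivic category over $S$. Vector $G$-bundles have normalized Thom isomorphisms in $\cT$ if and only if they have normalized Thom classes for $\Ht_\cT\Z$.
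\end{theorem}
\begin{proof}
	Composing normalized Thom isomorphisms with $\Sigma^n_\T\M(X)\to\Sigma^n_\T\M(S)$ gives normalized Thom classes, by \eqref{eq:cohomology}.

	Conversely, let classes $t_\cE$ be given. For an open $W\subset X$ let
	\[
	\Delta_W\colon\Th(\cE|_W)\to W_+\wedge\Th(\cE)
	\]
	send a vector $v$ over $w$ to $(w,v)$, and set $\tau_\cE=(\id\otimes t_\cE)\circ\M(\Delta_X)$. These morphisms inherit naturality and normalization from the $t_\cE$. In particular $\tau_\cE$ is invertible when $\cE$ is trivializable.

	In general, cover $X$ by $m$ affine opens trivializing $\cE$ and induct on $m$. Let $V$ be one of them and let $U$ be the union of the others. The maps $\Delta_W$ commute with inclusions of opens at the level of spaces. Hence they give a morphism from the Mayer--Vietoris triangle of $\Th(\cE)$ for the cover $X=U\cup V$ to that of $X_+$ smashed with $\Th(\cE)$. Applying $\gamma^*$ and composing with $\id\otimes t_\cE$, we get a morphism of distinguished triangles with components $\tau_{\cE|_{U\cap V}}$, $\tau_{\cE|_U}\oplus\tau_{\cE|_V}$ and $\tau_\cE$. The first two are invertible, hence so is the third.
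\end{proof}

\section{The Hurewicz theorem for mapping spectra} \label{section:hurewicz}

From now on $\M$ denotes the motive in the stable $\A^1$-derived category. Let
\[
\Ch\colon\Spt\leftrightarrows\DAb\colon\EM
\]
be the adjunction between the stable $\infty$-categories of spectra and of complexes of abelian groups, given by chains and by the Eilenberg--MacLane functor. Its unit is the Hurewicz map $F\to\Ht\Z\wedge F$. The classical Hurewicz theorem says that this map is bijective on $\pi_0$ if $\pi_iF=0$ for all $i<0$.

\begin{definition} \label{def:omega}
	Let $\cC$ be $\Spt$ or $\DAb$. A \textit{motivic $\Omega$-spectrum with values in $\cC$} is a sequence of presheaves $A_n\colon\Sm_k^{\mathrm{op}}\to\cC$, $n\ge0$, with natural equivalences
	\[
	A_n(X)\simeq\fib\bigl(A_{n+1}(X\times\Gm)\to A_{n+1}(X\times\{1\})\bigr),
	\]
	such that every $A_n$ takes $\emptyset$ to $0$, elementary Nisnevich squares to cartesian squares, and projections $X\times\A^1\to X$ to equivalences.
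\end{definition}

We use the standard description of the two motivic categories by their fibrant objects (see \cite[\S3.1]{MV99}, \cite[\S\S5.2--5.3]{CD19} and, for the comparison of the various kinds of spectra, \cite[\S2]{Ro15}). Namely, $\SH(k)$ and $\DA(k)$ are the homotopy categories of the $\infty$-categories of motivic $\Omega$-spectra with values in $\Spt$ and in $\DAb$ respectively. The right derived functor $\EM_{\A^1}$ acts by applying $\EM$ to every $A_n(X)$. For $A\in\SH(k)$, the spectrum of maps from $\Sigma^\infty_\T X_+$ to $A$ is $A_0(X)$.

\begin{theorem} \label{thm:hurewicz}
	Let $A\in\SH(k)$, and let $Y=X/U$ with $U$ open in $X\in\Sm_k$. If $\Hom_{\SH(k)}(\Sigma^\infty_\T Y[i],A)=0$ for all $i<0$, then
	\[
	\Ch_{\A^1}\colon\Hom_{\SH(k)}(\Sigma^\infty_\T Y,A)\to\Hom_{\DA(k)}(\M(Y),\Ch_{\A^1}A)
	\]
	is an isomorphism.
\end{theorem}
\begin{proof}
	Definition~\ref{def:omega} involves only finite limits. Both $\Ch$ and $\EM$ preserve finite limits, being exact functors of stable $\infty$-categories. Applied sectionwise, they therefore preserve motivic $\Omega$-spectra and define an adjunction between $\SH(k)$ and $\DA(k)$. Its right adjoint is $\EM_{\A^1}$, so its left adjoint is $\Ch_{\A^1}$. Thus the unit $A\to\EM_{\A^1}\Ch_{\A^1}A$ is given on sections by the Hurewicz map.

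	Under adjunction, the homomorphism in the statement is composition with this unit. The spectrum of maps from $\Sigma^\infty_\T Y$ to $A$ is $F=\fib(A_0(X)\to A_0(U))$, so the homomorphism is $\pi_0$ of the Hurewicz map
	\[
	F\to\fib\bigl(\Ht\Z\wedge A_0(X)\to\Ht\Z\wedge A_0(U)\bigr)\simeq\Ht\Z\wedge F.
	\]
	By assumption $\pi_iF=0$ for $i<0$, and the classical Hurewicz theorem applies.
\end{proof}

\begin{remark}
	The sectionwise description of the unit also gives the exact sequence
	\[
	\underline{\pi}_0(\SSp)_*\xrightarrow{\eta_{\mathrm{top}}}\underline{\pi}_1(\SSp)_*\to\underline{\pi}_1(\HAZ)_*\to0
	\]
	of \cite[Theorem~4.6]{An21}, which we shall not need. On a Nisnevich stalk in a fixed weight it becomes the classical exact sequence $\pi_0F\to\pi_1F\to\pi_1(\Ht\Z\wedge F)\to0$ of a connective spectrum $F$. Here the stalks are connective by \cite{Mo05}.
\end{remark}

\section{Thom isomorphisms and Adams operations} \label{section:adams}

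We use the following facts about the $K$-theory of $X\in\Sm_k$.
\begin{enumerate}
	\item[(K1)] There is a spectrum $\bK=\KGL[\frac12]\in\SH(k)$ with natural isomorphisms
	\[
	\Hom_{\SH(k)}(\Sigma^\infty_\T X_+[i],\bK)\cong K_i(X)[\tfrac12],\qquad i\in\Z,
	\]
	and these groups vanish for $i<0$ \cite[\S6.2]{Vo98}, \cite[\S5.2]{Ri10}.
	\item[(K2)] There is a morphism $\psi\colon\bK\to\bK$ in $\SH(k)$ inducing the Adams operation $\psi^4$ on $K_0(X)[\frac12]$ \cite[Definition~5.3.2 and the text following it]{Ri10}; see also \cite[\S3.3]{BH20}. The operation $\psi^4$ is a natural ring endomorphism, and $\psi^4[L]=[L]^4$ for a line bundle $L$.
	\item[(K3)] Let $V=L_1\oplus\dots\oplus L_r$ be a sum of line bundles over $X$, and let $\xi\in K_0(\PP(V))$ be the class of the tautological line bundle. Then $K_*(\PP(V))$ is a free $K_*(X)$-module on $1,\xi,\dots,\xi^{r-1}$, and $\prod_j(\xi-[L_j])=0$ \cite[\S8]{Qu73}.
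\end{enumerate}
For a pointed motivic space $Y$ put $\bK_i(Y)=\Hom_{\SH(k)}(\Sigma^\infty_\T Y[i],\bK)$. The morphism $\psi$ acts on these groups by composition. The formula in the next lemma is an instance of Bott's formula for Adams operations on a Thom class.

\begin{lemma} \label{lem:k_thom}
	Let $L$ be a line bundle over $X\in\Sm_k$ with class $\ell\in R=K_0(X)[\frac12]$, and let $E=L\oplus L^{-1}$. Then $\bK_i(\Th(E))=0$ for $i<0$, and there is an isomorphism $\bK_0(\Th(E))\cong R$ under which $\psi$ becomes
	\[
	a\mapsto\theta(\ell)\,\theta(\ell^{-1})\,\psi^4(a),\qquad\text{where }\theta(x)=1+x+x^2+x^3.
	\]
\end{lemma}
\begin{proof}
	We have $\Th(E)\simeq\PP(E\oplus\OO)/\PP(E)$ by \cite[\S3, Proposition~2.17]{MV99}. By (K3), restriction from $\PP(E\oplus\OO)$ to $\PP(E)$ is surjective on every $K_i[\frac12]$, so $\bK_i(\Th(E))$ is its kernel. This kernel vanishes for $i<0$ by (K1).

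	For $i=0$ the restriction is the quotient map
	\[
	R[\xi]/\bigl((\xi-1)\lambda\bigr)\to R[\xi]/(\lambda),\qquad\lambda=(\xi-\ell)(\xi-\ell^{-1}).
	\]
	Its kernel is the free $R$-module on $\lambda$, and $\xi\lambda=\lambda$. By (K2), for $a\in R$ we get
	\begin{align*}
	\psi(a\lambda)&=\psi^4(a)\,(\xi^4-\ell^4)(\xi^4-\ell^{-4})\\
	&=\psi^4(a)\Bigl(\sum_{j=0}^3\xi^{3-j}\ell^{j}\Bigr)\Bigl(\sum_{j=0}^3\xi^{3-j}\ell^{-j}\Bigr)\lambda
	=\psi^4(a)\,\theta(\ell)\,\theta(\ell^{-1})\,\lambda. \qedhere
	\end{align*}
\end{proof}

\begin{theorem} \label{thm:no_iso}
	For the bundle $E=\OO(1)\oplus\OO(-1)$ over $\PP^2_S$, the objects $\M(\Th(E))$ and $\Sigma^2_\T\M(\PP^2_S)$ of $\DA(S)$ are not isomorphic.
\end{theorem}
\begin{proof}
	An isomorphism over $S$ would give one over any residue field $k$ of $S$, so we work over $k$. Put $Y=\Th(E)$ and $Y'=\Th(\OO\oplus\OO)=\PP^2_+\wedge\T^{\wedge2}$, and suppose that $\M(Y)\cong\M(Y')$. Precomposition gives an isomorphism
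	\[
	\Hom_{\DA(k)}(\M(Y'),\Ch_{\A^1}\bK)\cong\Hom_{\DA(k)}(\M(Y),\Ch_{\A^1}\bK),
	\]
	which commutes with postcomposition by $\Ch_{\A^1}(\psi)$. By Lemma~\ref{lem:k_thom}, both $Y$ and $Y'$ satisfy the hypothesis of Theorem~\ref{thm:hurewicz} with $A=\bK$. We obtain a group isomorphism $\bK_0(Y')\cong\bK_0(Y)$ commuting with $\psi$.

	Now reduce modulo $3$. For $\ell=[\OO(1)]$ we have $R=\Z[\frac12][\ell]/(\ell-1)^3$ by (K3), so
	\[
	R/3=\mathbb{F}_3[\ell]/(\ell^3-1).
	\]
	In this ring $\ell^4=\ell$, so $\psi^4$ is the identity. Lemma~\ref{lem:k_thom} for $L=\OO$ shows that $\psi$ acts on $\bK_0(Y')/3$ as multiplication by $\theta(1)^2=16$, that is, as the identity.

	On the other hand, let $s=1+\ell+\ell^2\in R/3$. Then $s\neq0$, $s^2=3s=0$ and $\theta(\ell)=\theta(\ell^{-1})=1+s$. Lemma~\ref{lem:k_thom} for $L=\OO(1)$ shows that $\psi$ acts on $\bK_0(Y)/3\cong R/3$ as multiplication by
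	\[
	(1+s)^2=1+2s\neq1.
	\]
	This is a contradiction.
\end{proof}

\begin{corollary} \label{cor:main}
	Let $G$ be one of $\GL$, $\Sp$, $\SL$, $\SLc$. Vector $G$-bundles have neither normalized Thom isomorphisms in $\DA(S)$ nor normalized Thom classes for $\HAZ$.
\end{corollary}
\begin{proof}
	The bundle $E=\OO(1)\oplus\OO(-1)$ has determinant $\OO\cong\OO^{\otimes2}$, and the exterior product $E\otimes E\to\det E\cong\OO$ is a symplectic form. So $E$ underlies a vector $G$-bundle for each of the four groups, and Theorem~\ref{thm:no_iso} excludes Thom isomorphisms. Theorem~\ref{thm:equiv} then excludes Thom classes.
\end{proof}

\begin{remark}
	The primes $2$ and $3$ occur only in the coefficients of $K$-theory, so they impose no condition on the characteristic of $k$. The computation of $\psi^4$ is also valid in topology, where a Thom isomorphism in $\DAb$ does exist. The step that fails there is the Hurewicz theorem: the topological $K$-theory spectrum of a Thom space is periodic, whereas the algebraic one is connective.
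\end{remark}

\end{document}
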